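\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Haf}{\operatorname{Haf}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\GPE}{|\mathrm{GPE}|^2_\pm}

\begin{document}

\title{Boson Sampling from Gaussian States with a Linear Number of Modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Boson Sampling with two-mode squeezed inputs, a Haar-random network
and photon counting, when $n$ photons share $m$ modes. Existing arguments that
derive its hardness from Gaussian permanents need $m$ to be at least of order
$n^2$. We prove that an efficient approximate classical simulation, at any
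$m\geq n$, estimates $n\times n$ Gaussian permanents in time
$2^{20n^2/m}\poly(n)$ using polynomial-length queries to the second level of
the polynomial hierarchy. The Permanent-of-Gaussians conjecture therefore
excludes simulation down to $m\sim n^2/\log n$, unless the hierarchy collapses.
An exponential-time form of the conjecture excludes simulation with a linear
number of sources at constant squeezing. The result also holds for single
photon inputs and, with hafnians in place of permanents, for single-mode
squeezed inputs.
\end{abstract}

\maketitle

{\it Introduction}: A demonstration of quantum advantage needs a device that
can be built and a reason to believe that no classical computer can imitate it.
In optics these requirements pull in opposite directions. The mathematics is
simplest when the photons are spread thinly over a great many modes, but every
additional mode costs components and adds loss. It is therefore important to
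know how many modes the evidence for hardness really requires.

That evidence originates with Aaronson and Arkhipov (AA) \cite{AAR13}. They
showed that an approximate classical simulation of $n$ photons in a random
$m$-mode network would allow the permanent of a matrix of independent Gaussians
to be estimated within the polynomial hierarchy, a task they conjectured to be
$\#P$-hard. The argument uses two properties of the dilute regime. Photons
rarely collide in a mode, and a Gaussian matrix can be hidden as a submatrix of
the network. AA proved hiding for $m$ of order $n^5\log^2 n$, and asked whether
the number of modes could be brought down to $O(n)$.

Lund {\it et al.} \cite{LUN14} replaced the single photons by $n^2$ two-mode
squeezed states, in what is now called the scattershot scheme. They argued,
without a complete proof, that it is hard for the same reason. Hamilton
{\it et al.} \cite{HAM17} introduced a version with single-mode squeezing, in
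which hafnians replace permanents. Grier {\it et al.} \cite{GRI22} based a
variant with programmable squeezers on the AA conjectures at $m=\Theta(n^2)$.
They also gave a reduction that removes collisions, but its error grows
exponentially with their number. Recent hiding theorems \cite{SHO26,ZHA26}
reach $m\gg n^2$, which is the natural limit of that method \cite{JIA06}.

Far below the quadratic scale both properties fail. Bouland {\it et al.}
\cite{BOU23} treated $m\geq2.1n$ by introducing a new conjecture, on permanents
of truncated unitaries with repeated rows, noting that repetitions and
correlations disconnect this regime from the Gaussian problem. They proved a
weaker version of their conjecture. Later work has established second-moment
anticoncentration in this regime \cite{KOL26,MHI26} and has treated other
detectors \cite{GO26}. None of these results derives the hardness of sampling
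there from the hardness of Gaussian permanents.

In this paper we ask whether the Gaussian problem can be recovered from a
simulation of a device with far fewer than $n^2$ modes. We show that it can,
in time $2^{O(n^2/m)}\poly(n)$. The simulation need only have inverse
polynomial error, on average over the network. We first recover complex
amplitudes from the simulated probabilities. We then apply two linear maps, one
that removes collisions and one that converts Haar-random matrices into
Gaussian ones. Both maps have norm at most one, so they cost running time but
do not amplify the error. For $m=\Theta(n)$ the resulting hardness statement
needs an exponential-time assumption on Gaussian permanents, which we state
explicitly below.

{\it Boson Sampling}: An arrangement of $n$ photons in $m$ modes is a string
$l$ of non-negative integers with sum $n$. Throughout, $m=m(n)$ is efficiently
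computable and $2\leq n\leq m\leq\poly(n)$. We write
\begin{equation}
D=\binom{m+n-1}{n}\leq4^m,\qquad \kappa=\frac{n^2}{m},
\end{equation}
so $D$ is the number of arrangements. A unitary matrix $U$ acts by
$\hat U\hat a_j^\dagger\hat U^\dagger=\sum_iU_{ij}\hat a_i^\dagger$. An
$n$-photon input $\ket{\sigma}$ gives amplitudes and probabilities
\begin{equation}
\psi_U(l)=\bra{l}\hat U\ket{\sigma},\qquad p_U(l)=|\psi_U(l)|^2 .
\end{equation}
For a set $I$ of $n$ modes, $\ket{1_I}$ has one photon in each mode of $I$.
The input of AA is a state of this form.

A matrix is called Gaussian if its entries are independent standard complex
Gaussians. In the problem $\GPE$ one is given an $n\times n$ Gaussian matrix
$X$ and $\epsilon,\delta\in(0,1]$. One must estimate $|\Per X|^2$ to within
$\epsilon\,n!$, with probability at least $1-\delta$ over $X$ and the coins of
the algorithm. The Permanent-of-Gaussians conjecture (PGC) says that estimating
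$\Per X$ to relative error $\epsilon$, with the same success probability, is
$\#P$-hard. AA proved that the two problems are polynomial-time equivalent if
$\Pr(|\Per X|<\sqrt{n!}/\poly(n,1/\delta))<\delta$ for some polynomial
\cite{AAR13}. Koehler and Leung have proved this bound \cite{KOE26}. Hence the
PGC implies that $\GPE$ is $\#P$-hard.

We use approximate counting in the following form \cite{STO83,JER86}. Suppose a
non-negative weight on strings of polynomial length is computable in polynomial
time with an oracle $O$. Then a randomized polynomial-time algorithm with an
$\mathrm{NP}^O$ oracle can estimate the total weight to inverse polynomial
relative error. It can also draw a string with probability proportional to its
weight. The failure probability and the sampling error can be made
exponentially small, and we omit them from our bounds. We write
$\Sigma_2=\mathrm{NP}^{\mathrm{NP}}$.

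{\it Squeezed inputs}: In the scattershot device, $m$ sources each prepare
$\sqrt{1-\chi^2}\sum_p\chi^p\ket{p}\ket{p}$. One arm of each source is counted
directly, giving a string $k$. The other arms pass through $U$ and are counted,
giving $l$. We take
\begin{equation}
\chi^2=\frac{n}{m+n},
\label{chi}
\end{equation}
so that the mean number of pairs is $n$. At $m=n^2$ this is the choice made in
Ref.~\cite{LUN14}. Given that $n$ pairs are produced, $k$ is uniform over all
$D$ arrangements, including those with collisions, and $\ket\sigma=\ket k$.

In the single-mode device $n$ is even. The first $K=K(n)\leq m$ inputs are
equally squeezed, with total mean photon number $n$, and the rest are vacuum.
Given that $n$ photons are produced,
$\ket\sigma\propto(\sum_{j\leq K}\hat a_j^{\dagger2})^{n/2}\ket0$.

A {\it classical simulator} of a device is a randomized algorithm that takes
$n$, $U$ and $\beta$, and runs in time $\poly(n,1/\beta)$. Its output
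distribution $q_U$ must satisfy
\begin{equation}
\E_U\|q_U-\mathcal D_U\|_1\leq\beta ,
\label{approx}
\end{equation}
where $\mathcal D_U$ is the ideal distribution and $U$ is Haar-random. Only the
single mode number $m(n)$ is covered, and only on average. In particular,
nothing is promised for a small dilute network padded with idle modes.

{\bf Theorem.} {\it If the scattershot device or the AA device has a classical
simulator, then a randomized algorithm solves $\GPE$ in time
\begin{equation}
2^{20n^2/m}\poly(n,1/\epsilon,1/\delta),
\end{equation}
making queries of length $\poly(n,1/\epsilon,1/\delta)$ to a $\Sigma_2$ oracle.
If the single-mode device has a classical simulator, the same holds for
estimating $|\Haf(X^TX)|^2$ to within $\epsilon$ times its mean, where $X$ is a
$K\times n$ Gaussian matrix.}

Permanents and hafnians can be computed exactly in time $2^n\poly(n)$, so we
may assume $m\geq20n$. For the scattershot device we draw one uniformly random
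$k$ and keep it. In Lemmas 1--4, $\eta>0$ is any chosen accuracy, and
``efficient'' means time $\poly(n,1/\eta)$. Expectations there are over $k$, a
Haar-random $U$ and the random string of the algorithm. With that string fixed,
each estimate is a definite function of its arguments.

{\bf Lemma 1.} {\it There are estimates $\tilde p_U(l)\geq0$, efficiently
computable with an NP oracle, with $\E\sum_l|\tilde p_U(l)-p_U(l)|\leq\eta$.}

{\it Proof.} For the two squeezed devices, the probability that $n$ photons
enter the network is
\begin{equation}
\Pi=\frac{\Gamma(s+j)}{\Gamma(s)\,j!}\frac{s^sj^j}{(s+j)^{s+j}},
\end{equation}
with $(s,j)=(m,n)$ and $(K/2,n/2)$ respectively. Stirling's bounds give
$\Pi\geq e^{-1/4}\sqrt{s/[2\pi j(s+j)]}\geq1/(6n)$. For the AA device
$\Pi=1$. Approximate counting estimates any output probability of the
simulator. We apply it to $Dq_U(k,l)/\Pi$ for the scattershot device and to
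$q_U(l)/\Pi$ otherwise. By Eq.~(\ref{approx}) these numbers differ from $p_U$
by at most $6n\beta$ in expected $\ell_1$ norm. Choose $\beta$ and the relative
counting error small enough. $\square$

{\it Recovering amplitudes}: Our linear maps act on amplitudes, so the phases
must be found first. AA recover the phase of a Gaussian permanent using
anticoncentration. We take a route that needs no such bound. It begins with the
relative phases of nearby arrangements.

Call $l$ and $l'$ neighbours, $l\sim l'$, if $\|l-l'\|_1\leq4$. Each
arrangement has at most $m^4$ neighbours, counting itself. Put
$c(l,l')=\psi_U(l)^*\psi_U(l')$. These coherences can be obtained by the linear
optical tomography of Refs.~\cite{BAN18,THO25}, carried out with the estimates
$\tilde p$ in place of data.

{\bf Lemma 2.} {\it There are estimates $\tilde c$, efficiently computable with
an NP oracle, with $\E\sum_{l\sim l'}|\tilde c(l,l')-c(l,l')|\leq\eta$.}

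{\it Proof.} Any two neighbours agree outside some set $J$ of four modes. Fix
$J$ and the counts $b$ outside it. The amplitudes $\psi_U(b,s)$ form a vector
$v_b$ in the space of $N\leq n$ photons in four modes, which has dimension
$d_N=\binom{N+3}{3}\leq(n+1)^3$. For Haar-random $W\in U(4)$ acting on $J$, let
\begin{equation}
\mathcal M(B)=\E_W\sum_s\bra s\hat WB\hat W^\dagger\ket s\,
\hat W^\dagger\ket s\bra s\hat W .
\end{equation}
This is the group average of the orthogonal projection onto diagonal operators.
Under conjugation, the operators on this space split into inequivalent
irreducible components labelled by $j=0,\dots,N$. Component $j$ has dimension
$d_j^2-d_{j-1}^2$ and contains $d_j-d_{j-1}$ independent diagonal operators,
where $d_{-1}=0$. By Schur's lemma $\mathcal M$ acts on it as
$1/(d_j+d_{j-1})$. The components are the eigenspaces of the Casimir operator,
so $\mathcal M^{-1}$ is efficiently computable. Its norm is at most $2d_N$.

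Estimate $v_bv_b^\dagger$ by averaging
\begin{equation}
\sum_s\tilde p_{WU}(b,s)\,\mathcal M^{-1}(\hat W^\dagger\ket s\bra s\hat W)
\end{equation}
over $R$ independent choices of $W$. With $p$ in place of $\tilde p$, this
operator has mean $v_bv_b^\dagger$ and Hilbert--Schmidt norm at most
$2d_N\|v_b\|^2$. Each $WU$ is Haar-random, so Lemma 1 applies to it, say with
accuracy $\eta_1$. Since $\sum_b\|v_b\|^2=1$, the expected Hilbert--Schmidt
errors sum over $b$ to at most $2(n+1)^3(\eta_1+R^{-1/2})$. Passing to the sum
of the entries and summing over $J$ gives
$2m^4(n+1)^6(\eta_1+R^{-1/2})$, which can be made less than $\eta$. $\square$

Phases can now be compared along paths of neighbours. The paths must avoid
arrangements of very small amplitude, and they must be spread out enough that
the simulator cannot corrupt most of them. A rapidly mixing walk supplies such
paths. That a gapped Hamiltonian gives such a walk is an idea of Bravyi
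{\it et al.} \cite{BRA22,BRA23}, and it has been used to certify states from
local phase information \cite{HUA24}. We prove the version that we need. Below,
$\sgn z=z/|z|$ and $\sgn0=1$.

{\bf Lemma 3.} {\it There is a vector $\tilde\psi_U$, whose entries are
efficiently computable with a $\Sigma_2$ oracle and satisfy
$|\tilde\psi_U(l)|^2=\tilde p_U(l)$, such that
$\E\|\tilde\psi_U-\zeta\psi_U\|^2\leq\eta$. Here $\zeta$ has modulus one and
may depend on $k$, $U$ and the random string.}

{\it Proof.} We drop the subscript $U$. For a Fock input $\ket k$ put
$\hat H_0=\sum_j(\hat a_j^\dagger\hat a_j-k_j)^2$. For the single-mode device
put
\begin{equation}
\hat H_0=-\sum_{i<j\leq K}(\hat a_i^\dagger\hat a_j-\hat a_j^\dagger\hat a_i)^2
+\sum_{j>K}\hat a_j^\dagger\hat a_j .
\end{equation}
The first term is the angular momentum Casimir. For $K\geq2$ its eigenvalues
are $\ell(\ell+K-2)$, with $\ell$ the degree of a harmonic polynomial, and for
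$K=1$ it is absent. In every case $\ket\sigma$ spans the kernel of $\hat H_0$
on the $n$-photon space, and the other eigenvalues lie in $[1,2nm]$. The
operator $\hat H=\hat U\hat H_0\hat U^\dagger$ moves at most two photons, so it
connects only neighbours. For a real function $u$ define
\begin{equation}
\mathcal E(u)=\sum_{l\sim l'}|c(l,l')|\,[u(l)-u(l')]^2 ,
\end{equation}
the sum being over ordered pairs. Using $\hat H\psi=0$,
\begin{align}
\Var_pu&\leq\bra{u\psi}\hat H\ket{u\psi}\nonumber\\
&=-\tfrac12\sum_{l\sim l'}[u(l)-u(l')]^2H_{ll'}\,c(l,l')\nonumber\\
&\leq nm\,\mathcal E(u).
\label{poincare}
\end{align}

Consider the walk on the support of $p$ that rests with probability $1/2$, and
otherwise goes from $l$ to a neighbour $l'$ with probability proportional to
$|c(l,l')|$. It is reversible, with stationary law
$\pi(l)=\sum_{l'\sim l}|c(l,l')|/Z$. Here $1\leq Z\leq m^4$, and so
$p\leq m^4\pi$.

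Shift $u$ to have mean zero under $p$. If $p(l')\leq p(l)$ then
$|c(l,l')|u(l)^2\leq p(l)u(l)^2$. Otherwise
\begin{equation*}
|c(l,l')|u(l)^2\leq2|c(l,l')|[u(l)-u(l')]^2+2p(l')u(l')^2 .
\end{equation*}
Summing and using Eq.~(\ref{poincare}),
\begin{equation}
Z\Var_\pi u\leq2\mathcal E(u)+3m^4\Var_pu\leq4nm^5\mathcal E(u).
\end{equation}
The Dirichlet form of the walk is $\mathcal E/(4Z)$, so its spectral gap is at
least $1/(16nm^5)$. Let $Q$ be the law of a $T$-step path started from $\pi$.
The $\chi^2$ divergence of its pair of endpoints from $\pi\times\pi$ is the sum
of the $2T$th powers of the non-unit eigenvalues. The variation distance is
therefore at most $\tau_0=2^me^{-T/(16nm^5)}$.

The algorithm uses the same walk with $|\tilde c|$ in place of $|c|$. Let
$\tilde\pi$ be proportional to the row sums of $|\tilde c|$, and let $\tilde Q$
be the law of this walk started from $\tilde\pi$. We draw one starting point
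$l_0$ from $\tilde\pi$. Given $l$, we draw a $T$-step path from $l_0$
conditioned to end at $l$. Both draws can be made with a $\Sigma_2$ oracle,
since the weights are computable with an NP oracle. Let $z(l)$ be the product
of $\sgn\tilde c$ over the steps at which the arrangement changes, or $1$ if no
such path exists. Set
\begin{equation}
\tilde\psi(l)=\sqrt{\tilde p(l)}\,z(l),\qquad\zeta=\sgn\psi(l_0)^* .
\end{equation}

Put $\tau=\sum_{l\sim l'}|\tilde c-c|$. As $Z\geq1$, the normalized edge
weights of the two walks are within $\tau$ in variation distance, and so are
$\pi$ and $\tilde\pi$. The transition laws are then within $2\tau$ on average
over $\pi$. Coupling step by step, $Q$ and $\tilde Q$ are within $(2T+1)\tau$.
Hence the endpoint law of $\tilde Q$ is within $(2T+2)\tau+\tau_0$ of
$\tilde\pi\times\pi$. It follows that if $l$ is drawn from $\pi$, the law of
the algorithm's path is within $(4T+3)\tau+\tau_0$ of $Q$.

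Along a path of $Q$, the product of $\sgn c$ telescopes to
$\zeta\sgn\psi(l)$. An edge is used at a given step with probability at most
$|c|$, and $|\sgn\tilde c-\sgn c|\leq2|\tilde c-c|/|c|$. The expected error of
the product under $Q$ is thus at most $2T\tau$. Averaging over $l_0$ and the
path,
\begin{equation*}
\sum_l\pi(l)\,\E|z(l)-\zeta\sgn\psi(l)|\leq(10T+6)\tau+2\tau_0 .
\end{equation*}
Let $\eta_1$ and $\eta_2$ be the accuracies used in Lemmas 1 and 2. Since
$(\sqrt{\tilde p}-\sqrt p)^2\leq|\tilde p-p|$ and $p\leq m^4\pi$,
\begin{equation}
\E\|\tilde\psi-\zeta\psi\|^2\leq2\eta_1+4m^4[(10T+6)\eta_2+2\tau_0].
\end{equation}
Choose $T$ first, and then $\eta_1$ and $\eta_2$. $\square$

{\it Fixing the phase}: We shall add amplitudes belonging to different
networks, so the unknown phase must not depend on $U$. To arrange this we
transport it from one reference network. The {\it reference data} consist of
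$k$, a Haar-random $U_0$ and a random string for Lemma 3 at $U_0$. They are
drawn once.

{\bf Lemma 4.} {\it There is a vector $\Psi_U$, whose entries are efficiently
computable with a $\Sigma_2$ oracle, such that
$\E\|\Psi_U-\zeta\psi_U\|^2\leq\eta$. The phase $\zeta$ depends only on the
reference data, which are included in the expectation.}

{\it Proof.} Write $U_0^\dagger U=e^{iA}$ with $A$ Hermitian and
$\|A\|\leq\pi$. Put $U_t=U_0e^{itA/M}$ for $t=0,\dots,M$. Since $A$ is
independent of $U_0$, every $U_t$ is Haar-random. Apply Lemma 3 to each with
accuracy $\eta_3$, using fresh random strings for $t\geq1$. Denote the results
by $\tilde\psi_t$ and $\zeta_t$, and put
$x_t=\|\tilde\psi_t-\zeta_t\psi_t\|$.

Let $\hat A=\sum A_{ij}\hat a_i^\dagger\hat a_j$ and
$\theta=\bra\sigma\hat A\ket\sigma$. This number is known. It equals
$\sum_jk_jA_{jj}$ for a Fock input and $(n/K)\sum_{j\leq K}A_{jj}$ for the
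single-mode device. Since $\|\hat A\|\leq\pi n$, Taylor's theorem gives
\begin{equation}
|\langle\psi_t|\psi_{t+1}\rangle-e^{i\theta/M}|\leq5n^2/M^2 .
\end{equation}

We estimate overlaps by importance sampling, as in Ref.~\cite{VAN11}. Draw $R$
arrangements with probability proportional to $|\tilde\psi_t(l)|^2$, and let
$y_t$ be the average of $\tilde\psi_{t+1}(l)/\tilde\psi_t(l)$. Then
$\|\tilde\psi_t\|^2y_t$ has mean $\langle\tilde\psi_t|\tilde\psi_{t+1}\rangle$
and variance at most $\|\tilde\psi_t\|^2\|\tilde\psi_{t+1}\|^2/R$. If
$x_t,x_{t+1}\leq1/2$, this mean is within $2(x_t+x_{t+1})$ of
$\zeta_t^*\zeta_{t+1}\langle\psi_t|\psi_{t+1}\rangle$. Taking $\sgn$ at most
doubles the distance to a number of modulus one. In the remaining case the
error of any phase is at most $2\leq4(x_t+x_{t+1})$. Hence
\begin{equation*}
\E|\sgn y_t-\zeta_t^*\zeta_{t+1}e^{i\theta/M}|
\leq8\sqrt{\eta_3}+\frac{5}{\sqrt R}+\frac{10n^2}{M^2}.
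\end{equation*}
Put $z=e^{-i\theta}\prod_{t<M}\sgn y_t$, $\Psi_U=z^*\tilde\psi_M$ and
$\zeta=\zeta_0$. The phases telescope, and we obtain
\begin{equation*}
\E\|\Psi_U-\zeta\psi_U\|^2\leq2\eta_3+4M\Big(8\sqrt{\eta_3}
+\frac5{\sqrt R}\Big)+\frac{40n^2}{M}.
\end{equation*}
Choose $M$ first, and then $R$ and $\eta_3$. $\square$

Following Ref.~\cite{BOU23}, we now draw an output $l$ uniformly from all $D$
arrangements, and add it to the reference data. Define
\begin{equation}
f(U)=\sqrt D\,\psi_U(l),\qquad\tilde f(U)=\sqrt D\,\Psi_U(l).
\end{equation}
From here on, norms of functions are $L^2$ norms under the Haar or Gaussian
probability measure. Schur's lemma gives $\|f\|=1$, and Lemma 4 gives
\begin{equation}
\E|\tilde f(U)-\zeta f(U)|^2\leq\eta .
\label{ferr}
\end{equation}

{\it Removing collisions}: The arrangement $l$ typically has about $\kappa$
collisions. Choose a set $I$ of $n$ modes containing the occupied ones. Split
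it into blocks $I_j$, one for each occupied mode $j$, with $j\in I_j$ and
$|I_j|=l_j$. The group $\prod_jU(I_j)$ acts irreducibly on the states having
$l_j$ photons in each block. This space contains both $\ket l$ and
$\ket{1_I}$, and its dimension is
\begin{equation}
d(l)=\prod_j\binom{2l_j-1}{l_j}\leq4^{\col(l)},
\end{equation}
where $\col(l)$ is $n$ minus the number of occupied modes. For $W$ in this
group, let
\begin{equation*}
a(W)=d(l)\bra{1_I}\hat W\ket l^*
=d(l)\prod_j\Big(\sqrt{l_j!}\prod_{i\in I_j}W_{ij}^*\Big).
\end{equation*}
By Schur orthogonality, $\E_W|a(W)|^2=d(l)$. Moreover the average of $a(W)$
against any irreducible representation of the group is zero, except in the one
just described, where it is $\ket{1_I}\bra l$. The average against any unitary
representation therefore has norm at most one.

For the scattershot device we repeat the construction on the input $k$,
obtaining $I'$, $W'$ and $a'$. For the other devices we set $W'=1$, $a'=1$ and
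$d(k)=1$. The map
\begin{equation}
(\mathcal Au)(U)=\E_{W,W'}\,a(W)^*a'(W')\,u(W^\dagger UW')
\label{Amap}
\end{equation}
has $\|\mathcal A\|\leq1$, and
$\mathcal Af=\sqrt D\bra{1_I}\hat U\ket{\sigma'}$. Here
$\ket{\sigma'}=\ket{1_{I'}}$ for the scattershot device, and $\sigma'=\sigma$
otherwise.

To bound $d(l)$, write $l$ as a row of $n$ photons and $m-1$ separators. Then
$\col(l)$ counts the gaps between consecutive photons that hold no separator.
Any $j$ specified gaps are all empty with probability
$\binom{m+n-j-1}{n-j}/D\leq(n/m)^j$. Expanding $4^{\col}=(1+3)^{\col}$ gives
$\E\,4^{\col(l)}\leq(1+3n/m)^n\leq e^{3\kappa}$. As $k$ and $l$ are
independent,
\begin{equation}
\E\,d(k)d(l)\leq e^{6\kappa}.
\label{cost}
\end{equation}

For an $m\times n$ matrix $G$ define
\begin{equation}
g(G)=\frac1{\sqrt{n!}}\bra{\sigma'}\prod_{i=1}^n
\Big(\sum_jG_{ji}\hat a_j^\dagger\Big)\ket0 .
\end{equation}
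For Gaussian $G$ we have $\|g\|=1$. When $\sigma'$ is collision-free,
$g=\Per X/\sqrt{n!}$, where $X$ consists of the rows of $G$ at the occupied
modes. For the single-mode device $g$ is proportional to $\Haf(X^TX)$, where
$X$ consists of the first $K$ rows. Let $V$ be the transpose of the rows $I$ of
$U$, which is a Haar-random $m\times n$ isometry. Since $\sigma'$ has real
coefficients, $\mathcal Af$ is the function
\begin{equation}
f_1(V)=\sqrt{D\,n!}\;g(V).
\end{equation}

{\it From Haar to Gaussian}: We now know the polynomial $g$ approximately on
isometries, and we need it on Gaussian matrices. These two distributions are
far apart, so hiding is not available. Instead we continue $g$ analytically.
Continuation amplifies errors, and we compensate by smoothing. This combination
is suggested by Hall's Segal--Bargmann transform for compact groups
\cite{HAL94}. The smoothing operator is the one that Kalai and Kindler used to
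study noise in Boson Sampling \cite{KAL14}.

{\bf Lemma 5.} {\it For $0<\nu\leq1$ there is a linear map $\mathcal T$, from
functions of a Haar-random isometry to functions of an $m\times n$ Gaussian
matrix, with
\begin{equation}
\|\mathcal T\|\leq1,\qquad\|\mathcal Tf_1-g\|\leq\nu .
\end{equation}
It has the form $(\mathcal Tu)(G)=\E[w\,u(V')\,|\,G]$. The pair $(w,V')$ can be
sampled efficiently given $G$, we have $|w|^2\leq e^{15\kappa/2}\nu^{-3}$, and
$V'$ is Haar-random when $G$ is Gaussian.}

{\it Proof.} Write $G=\sqrt m\,VP$ with $P=(G^\dagger G/m)^{1/2}$. The isometry
$V$ is Haar-random and independent of $P$. The law of $P$ is invariant under
unitary conjugation. With $(x)_j=x(x+1)\cdots(x+j-1)$, put
\begin{equation*}
\omega_0=\frac{(m)_n}{m^n}\geq1,\quad L=\frac{5\kappa}2+\ln\frac1\nu,\quad
\varrho=e^{-L/2n}.
\end{equation*}
Since $D\,n!=(m)_n$, we have $f_1(VP)=\sqrt{\omega_0}\,g(G)$. Let $\phi$ be a
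uniform angle, let $t$ be real with density
$\frac12\operatorname{sech}(\pi t/2)$, and let $G'$ be an independent Gaussian
matrix. Define $\mathcal T=\mathcal N\mathcal B$, where
\begin{align}
(\mathcal Bu)(G)&=\frac{e^L}{2\sqrt{\omega_0}}\,\E_{\phi,t}\,
e^{-in\phi-itL}\,u(e^{i\phi}VP^{it}),\\
(\mathcal Nu)(G)&=\varrho^{-n}\,\E_{G'}\,u(\varrho G+\sqrt{1-\varrho^2}\,G').
\end{align}
The total weight has modulus at most $e^{3L/2}$. The argument of $u$ in
$\mathcal N$ is Gaussian, and that in $\mathcal B$ is Haar-random because
$P^{it}$ is unitary. This proves the last sentence of the lemma.

Both maps commute with right multiplication by $U(n)$. We may therefore bound
them separately on each isotypic component, labelled by integers
$\lambda_1\geq\dots\geq\lambda_n$. The average over $\phi$ removes every
component except those with $\sum_i\lambda_i=n$. For these, put
$j=\sum_i\max(-\lambda_i,0)$.

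First consider $\mathcal N$. On complex Hermite polynomials of degree $a$ in
$G$ and $b$ in $G^*$, it acts as $\varrho^{a+b-n}$. Every $U(n)$ weight of that
space has total $a-b$, and its negative entries sum in modulus to at most $b$.
The component $\lambda$ thus occurs only when $a-b=n$ and $b\geq j$. On this
component,
\begin{equation}
\|\mathcal N\|\leq\varrho^{2j}.
\label{Nbound}
\end{equation}

Next consider $\mathcal B$. Let $R_\lambda$ be the irreducible representation,
extended holomorphically to invertible matrices. Write $R_\lambda(P)=e^\Xi$
with $\Xi$ Hermitian. Since $\E_te^{it\xi}=\operatorname{sech}\xi$, on this
component
\begin{equation}
\mathcal Bu=\frac{h(\Xi)u}{\sqrt{\omega_0}},\qquad
h(\xi)=\frac{e^\xi}{1+e^{2(\xi-L)}}.
\end{equation}
Note that $0<h(\xi)\leq\min(e^\xi,e^L/2)$. If $j>n$, the second bound gives
$\|\mathcal B\|\leq e^L\leq\varrho^{-2j}$.

If $j\leq n$ we use the first bound. By Schur's lemma $\E_PR_\lambda(P^2)$ is a
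scalar $\omega(\lambda)$, and
$\|\mathcal B\|^2\leq\omega(\lambda)/\omega_0$. Write $G^\dagger G=C^\dagger C$
with $C$ upper triangular with positive diagonal. The $C_{ii}^2$ are
independent Gamma variables of shape $m-i+1$ \cite{GOO63}. Evaluating on a
highest weight vector gives
\begin{equation*}
\omega(\lambda)=m^{-n}\E\prod_iC_{ii}^{2\lambda_i}
=m^{-n}\prod_{i=1}^n\frac{\Gamma(m-i+1+\lambda_i)}{\Gamma(m-i+1)} .
\end{equation*}
The positive $\lambda_i$ sum to $n+j$, and contribute at most
$(m)_{n+j}\leq(m)_n(m+2n)^j$ to the last product. The negative ones contribute
$j$ factors to the denominator, each at least $m-2n$. For $m\geq20n$ this gives
\begin{equation}
\frac{\omega(\lambda)}{\omega_0}\leq\Big(\frac{m+2n}{m-2n}\Big)^j
\leq e^{5nj/m}\leq\varrho^{-4j}.
\end{equation}
So $\|\mathcal B\|\leq\varrho^{-2j}$ for every $j$. With Eq.~(\ref{Nbound}) we
conclude that $\|\mathcal T\|\leq1$.

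It remains to evaluate $\mathcal Tf_1$. The polynomial $g$ is linear in each
column and symmetric in the columns. Hence $f_1$ lies in the component
$\lambda=(n,0,\dots,0)$, and $e^\Xi f_1=\sqrt{\omega_0}\,g$. Also
$\mathcal Ng=g$, and $\|\mathcal N\|\leq1$ on this component. The inequality
$0\leq e^\xi-h(\xi)\leq e^{2\xi-L}/2$ and Schur's lemma now give
\begin{equation}
\|\mathcal Tf_1-g\|^2\leq\frac{e^{-2L}}{4\omega_0}\,\E\,[(P^4)_{11}]^n ,
\end{equation}
where we evaluated $\E R_\lambda(P^4)$ on the highest weight vector.
Conditioning on the first column of $G$ shows that
$(P^4)_{11}=x(x+y)/m^2$, where $x$ and $y$ are independent Gamma variables of
shapes $m$ and $n-1$. The sum $x+y$ is independent of the Beta variable
$x/(x+y)$. Therefore
\begin{equation}
\E\,[(P^4)_{11}]^n=\frac{(m)_n(m+2n-1)_n}{m^{2n}}\leq\omega_0e^{3\kappa}.
\end{equation}
Thus $\|\mathcal Tf_1-g\|^2\leq e^{3\kappa-2L}/4\leq\nu^2$. $\square$

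{\it Hardness with few modes}: We can now prove the theorem. Put
$\nu=\epsilon\delta/10$ and $\eta=\delta\nu^2/4$, and draw the reference data.
Apply Markov's inequality to Eqs.~(\ref{ferr}) and (\ref{cost}). With
probability at least $1-\delta/2$, the reference data satisfy
\begin{equation}
\E|\tilde f-\zeta f|^2\leq\nu^2,\qquad d(k)d(l)\leq4e^{6\kappa}/\delta ,
\end{equation}
where the expectation is now over $U$ and the fresh coins only. We condition on
such data. In particular $\E|\tilde f|^2\leq4$.

Given the instance $X$, one trial proceeds as follows. Complete $X$ to a
Gaussian matrix $G$, and draw $(w,V')$ from Lemma 5. Complete $V'^T$ at random
to a unitary $U$ having these rows at $I$. Draw $W$ and $W'$, and output
\begin{equation}
y=w\,a(W)^*a'(W')\,\tilde f(W^\dagger UW').
\end{equation}
Let $\bar f$ be the mean of $\tilde f$ over its fresh coins. The function
$\E[y|X]$ is obtained from $\bar f$ by applying $\mathcal A$, a conditional
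expectation, $\mathcal T$, and another conditional expectation. All four maps
have norm at most one. They take $f$ to within $\nu$ of $g$, which depends only
on $X$. Hence
\begin{equation}
\|\E[y|X]-\zeta g\|\leq2\nu .
\end{equation}
Over the choice of $X$, the matrix $W^\dagger UW'$ is Haar-random and
independent of $(W,W')$. So
\begin{equation}
\E|y|^2\leq e^{15\kappa/2}\nu^{-3}d(k)d(l)\,\E|\tilde f|^2
\leq\frac{16e^{27\kappa/2}}{\delta\nu^3}.
\end{equation}
Let $Y$ be the average of $\lceil16e^{27\kappa/2}/(\delta\nu^5)\rceil$ trials,
independent given $X$. Then $\E|Y-\zeta g|^2\leq5\nu^2$, and the
Cauchy--Schwarz inequality gives $\E\big||Y|^2-|g|^2\big|\leq5\nu$. The
estimate $|Y|^2$ is therefore within $\epsilon$ of $|g(X)|^2$, except with
probability $\delta/2$. Each trial takes polynomial time with a $\Sigma_2$
oracle, and $e^{27/2}<2^{20}$.

Finally, real numbers are given to polynomially many bits, and the simulator
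reads a rounded copy of $U$. Every matrix that we pass to it is exactly
Haar-random in the description above, and there are at most
$2^n\poly(n,1/\epsilon,1/\delta)$ such matrices. Outside an event of
exponentially small probability, the matrix operations that produce them have
condition number $2^{\poly}$, and no entry lies within $2^{-\poly}$ of a
rounding boundary. Polynomial working precision therefore reproduces all the
rounded matrices. The remaining rounding errors are exponentially small and are
absorbed in the accuracies above. This completes the proof. $\square$

The theorem has three consequences for the scattershot and AA devices. In each,
running time refers to randomized algorithms that make polynomial-length
queries to a $\Sigma_2$ oracle.

(i) Let $m\geq cn^2/\log n$ for some constant $c>0$. Then the reduction takes
polynomial time. Under the PGC, a classical simulator gives
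$\mathrm P^{\#P}\subseteq\mathrm{BPP}^{\Sigma_2}$, and the polynomial hierarchy
collapses by Toda's theorem \cite{TOD91}. This proves the hardness postulated
in Ref.~\cite{LUN14} for $m=n^2$, and extends it below that value with no
further assumption.

(ii) Assume the PGC, in the form of a single polynomial-time reduction. Assume
also that, for some $b>0$, some problem in $\mathrm P^{\#P}$ cannot be solved
in time $2^{O(N^b)}$ on inputs of length $N$. Then there is a $\gamma>0$ such
that no classical simulator exists for $m\geq n^{2-\gamma}$. Indeed, the
reduction from that problem to $\GPE$ uses matrices of size at most $N^a$, for
some $a$. A simulator would solve the problem in time
$2^{20N^{a\gamma}}\poly(N)$, so any $\gamma<b/a$ suffices.

(iii) Assume that, for some $c>0$, $\GPE$ cannot be solved in time
$2^{cn}\poly(n,1/\epsilon,1/\delta)$. Then no classical simulator exists for
\begin{equation}
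m\geq20n/c .
\end{equation}
This is the exponential-time form of the conjecture. It is similar in spirit to
the fine-grained assumptions of Dalzell {\it et al.} \cite{DAL20}. It is not
known to follow from the PGC and the non-collapse of the hierarchy. However, it
concerns only matrices of independent Gaussians, with no repeated rows and no
unitarity constraint, and one assumption covers every mode number above the
threshold.

{\it Experimental Considerations}: Under assumption (iii), the scattershot
device needs only $m=\alpha n$ sources for a constant $\alpha$, in place of
$n^2$. By Eq.~(\ref{chi}) the squeezing is the constant $\chi^2=1/(1+\alpha)$.
The network has $O(n^2)$ beam splitters in place of $O(n^4)$, and no
feed-forward is used. The detectors must resolve photon number, since outcomes
with collisions are typical and the proof makes use of them.

The result is asymptotic. The constant $20$ has not been optimized, and the
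theorem gives no information for $m\leq20n$. Experiments with only a few modes
per photon therefore still rest on the conjecture of Ref.~\cite{BOU23}. We have
also assumed a lossless device and inverse polynomial sampling error, and we
make no claim about a fixed rate of loss.

{\it Conclusion}: We have shown that a classical simulation of a Gaussian Boson
sampler with $n$ photons and $m$ modes yields an algorithm for Gaussian
permanent estimation that takes time $2^{O(n^2/m)}\poly(n)$, with help from the
polynomial hierarchy. Collisions and the failure of hiding do not cut the device
off from the problem posed by AA. Their cost is a factor in the running time of
the reduction, which is polynomial down to $m\sim n^2/\log n$ and has an
arbitrarily small exponential rate when $m$ is a large multiple of $n$. Whether
a polynomial-time reduction exists for $m=O(n)$ remains open.

\end{document}
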